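\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pf}{\noindent{\sc Proof}: }
\newcommand{\eop}{\hspace{1.5em}\rule{0.5em}{0.8em}\medskip}

\begin{document}

\noindent
{\Large Complex Geodesics from Extremal Measures}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
A short, self-contained proof is given of the theorem of Dineen and Timoney
that any two points in the unit ball of a complex Banach space $X$ lie on a
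complex geodesic if $X$ is 1-complemented in its double dual. The geodesic is
written down as an integral against a measure supplied by the Hahn-Banach
theorem. No case of Lempert's theorem is assumed. The same formula proves
Lempert's theorem for bounded convex domains in $\IC^n$, and the existence of
complex geodesics in taut bounded convex domains.
\vspace{1cm}

This article is about joining two points of a convex domain in a complex
Banach space $X$ by a complex geodesic, in the sense of
Vesentini~\cite{vesentini}. The main existence theorem of Dineen and
Timoney~\cite[Theorem~2.5]{DT} says that this can be done in the unit ball
whenever there is a projection of norm one from $X^{**}$ onto $X$. Their proof
builds on Lempert's theorem~\cite{lempert-bull,lempert-hol} and on its
extension to infinite dimensions in~\cite{DTV}.

We prove the theorem from first principles. The extremal problem which
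defines the Carath\'{e}odory distance is dual to an extremal problem for
measures on the closed unit ball of $X^{**}$. We multiply the modulus of an
extremal measure by a Poisson kernel and take the centre of mass. This point
depends holomorphically on the parameter of the kernel, and its projection
into $X$ traces out the geodesic. The tools are the theorems of Hahn-Banach,
Banach-Alaoglu and Riesz, together with elementary function theory in the
disc.

Section~\ref{sec-geod} gives the definitions, a criterion for a disc to be a
geodesic, and an account of earlier work. In section~\ref{sec-exist} we
construct the measure and prove the theorem. Section~\ref{sec-taut}, which is
not needed for that proof, applies the construction to other convex domains.
The results of \cite{DT} on uniqueness, continuity and $\ell^p$ are not
treated here.

\section{COMPLEX GEODESICS}
\label{sec-geod}

We write $\rho(u,v)=\tanh^{-1}|(u-v)/(1-\bar v u)|$ for the Poincar\'{e}
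distance on the open unit disc $\ID$, and $H(\cD_1,\cD_2)$ for the
holomorphic maps from $\cD_1$ to $\cD_2$. The open unit ball of $X$ is $B_X$,
and $X$ is regarded as a subspace of $X^{**}$. The Carath\'{e}odory distance
of a bounded domain $\cD\subset X$ is
\[
C_{\cD}(p,q)=\sup\{\rho(f(p),f(q)) : f\in H(\cD,\ID)\}.
\]
By the Schwarz-Pick lemma,
\begin{equation}
\label{contract}
C_{\cD}(\phi(u),\phi(v))\le\rho(u,v)
\qquad(\phi\in H(\ID,\cD),\ u,v\in\ID).
\end{equation}
Any two points of $\cD$ are linked by a finite chain of small affine discs,
so (\ref{contract}) and the triangle inequality show that $C_{\cD}$ is finite.

\begin{definition}
A map $\phi\in H(\ID,\cD)$ is a {\em complex geodesic} if equality holds in
(\ref{contract}) for all $u,v\in\ID$. The domain $\cD$ is {\em C-connected}
if any two of its points lie in the range of some complex geodesic.
\end{definition}

The following is a form of Vesentini's criterion~\cite{vesent-hol} that
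equality at one pair of distinct points is enough.

\begin{proposition}
\label{criterion}
Let $\phi\in H(\ID,\cD)$ and $0<s<1$. If there are $f_n\in H(\cD,\ID)$ with
$f_n(\phi(s))=0$ and $f_n(\phi(0))\to s$, then $\phi$ is a complex geodesic.
\end{proposition}

\pf By Montel's theorem and the maximum principle, a subsequence of
$(f_n\circ\phi)$ converges to some $\psi\in H(\ID,\ID)$. Since $\psi$
interchanges $0$ and $s$, it is an automorphism by the Schwarz-Pick lemma.
Along the subsequence,
\[
\rho(u,v)=\rho(\psi(u),\psi(v))=\lim\rho(f_n(\phi(u)),f_n(\phi(v)))
\le C_{\cD}(\phi(u),\phi(v)),
\]
which is the reverse of (\ref{contract}). \eop

The proof in \cite{DT} that $B_X$ is C-connected has three layers.
\begin{description}
\item{(a)} Lempert's theorem: the Carath\'{e}odory and Kobayashi distances of
a bounded convex domain in $\IC^n$ agree, and are realised by holomorphic
discs \cite{lempert-bull,lempert-hol}.
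\item{(b)} Dineen, Timoney and Vigu\'{e}~\cite{DTV} carry the equality of
distances to Banach spaces by finite dimensional approximation and
ultrafilters, and deduce that unit balls of dual spaces are C-connected.
Kuczumow and Prus~\cite{KP} use Tychonoff's theorem in place of the
ultrafilters.
\item{(c)} Ultrapowers and local reflexivity show that $B_X$ lies
isometrically in $B_{X^{**}}$. A geodesic of $B_{X^{**}}$ is then projected
into $B_X$.
\end{description}
When the projection exists, it gives the isometry in (c) at once, so the real
difficulty is in (a) and (b). We keep the final projection from \cite{DT} and
replace everything before it by Lemma~\ref{measure}.

There are several proofs of (a). Lempert's rests on a study of the boundary
behaviour of extremal discs. Royden and Wong (see \cite{RWK}) start from an
extremal disc, obtain a dual map from the Hahn-Banach theorem and the theorem
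of F.~and M.~Riesz, and use it to build a left inverse. Agler~\cite{agler}
starts from the Carath\'{e}odory problem, as we do, and uses dilation theory.

The closest earlier work is that of Meyer~\cite{meyer}, who gave an elementary
functional analytic proof of Lempert's theorem that also works for uniform
algebras. The approach through positivity in a uniform algebra should be
credited to him. We have seen only the abstract of \cite{meyer}. We therefore
cannot compare the two arguments step by step, and we make no claim of
priority for Lemma~\ref{measure}, some form of which may be there.

The Cauchy integral in that lemma is borrowed from the proof of Wermer's
embedding theorem for Gleason parts (see \cite{wermer} and
\cite[Chapter~VI]{gamelin}). In that setting representing measures are unique,
and the integral defines multiplicative functionals. For a convex domain we
need only positive functionals, and no uniqueness is required.

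\section{REPRESENTATION AND EXISTENCE THEOREMS}
\label{sec-exist}

Let $K$ be a compact Hausdorff space, let $A$ be a closed subalgebra of
$C(K)$ containing the constants, and let $p,q\in K$. Put
$A_q=\{g\in A: g(q)=0\}$, and let $s$ be the norm of the functional
$g\mapsto g(p)$ on $A_q$. Choose a sequence $(f_n)$ with
\begin{equation}
\label{fn}
f_n\in A_q,\qquad \|f_n\|<1,\qquad f_n(p)\to s.
\end{equation}

\begin{lemma}
\label{measure}
Suppose $0<s<1$. Then there are a probability measure $m$ on $K$ and a Borel
function $F\colon K\to\partial\ID$ such that the functionals
\[
L_\zeta(g)=\int_K\frac{g}{1-\zeta\bar F}\,dm
\qquad(g\in A,\ \zeta\in\ID)
\]
have the following properties.
\begin{description}
\item{(i)} $L_0(g)=g(p)$ and $L_s(g)=g(q)$.
\item{(ii)} Each $L_\zeta$ is given on $A$ by integration against a
probability measure $m_\zeta$ on $K$.
\end{description}
\end{lemma}

\pf By the Hahn-Banach and Riesz theorems, the functional $g\mapsto g(p)$ on
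$A_q$ is represented by a complex measure on $K$ of total variation $s$. Write
this measure in polar form as $s\bar f\,dm$, where $m$ is a probability measure
and $|f|=1$. Thus
\begin{equation}
\label{rep}
g(p)=s\int g\bar f\,dm\qquad(g\in A_q).
\end{equation}
Taking $g=f_n$, we find that
\[
\int|f_n-f|^2\,dm\le 2-\frac{2}{s}\,\mathrm{Re}\,f_n(p)\to0,
\]
so we may assume that $f_n\to f$ almost everywhere. Put
\[
F=\frac{s-f}{1-sf},\qquad F_n=\frac{s-f_n}{1-sf_n}.
\]
Then $|F|=1$, $F_n\in A$, $\|F_n\|\le1$, $F_n(p)\to0$, and $F_n\to F$ almost
everywhere. For $g\in A$ and $k\ge0$, apply (\ref{rep}) to
$gF_n^kf_n\in A_q$ and let $n\to\infty$. Dominated convergence gives
\begin{equation}
\label{moments}
\int g\,dm=g(p),\qquad \int gF^k\,dm=0\quad(k\ge1).
\end{equation}
In particular $L_0(g)=g(p)$, and
$L_\zeta(1)=\sum_{k\ge0}\zeta^k\,\overline{\int F^k\,dm}=1$ for every $\zeta$.

Since $(1-sF)(1-sf)=1-s^2$, we have by (\ref{rep}) and (\ref{moments})
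\[
(1-s^2)L_s(g)=\int g\,(1-s\bar f)\,dm=g(p)-g(p)=0\qquad(g\in A_q).
\]
As $L_s(1)=1$, it follows that $L_s(g)=g(q)$ for all $g\in A$. This proves (i).

For (ii), expand the Poisson kernel:
\[
\frac{1-|\zeta|^2}{|1-\zeta\bar F|^2}
=\frac{1}{1-\zeta\bar F}+\sum_{k\ge1}\bar\zeta^kF^k.
\]
Let $m_\zeta$ be the measure with this positive density with respect to $m$.
By (\ref{moments}), $\int g\,dm_\zeta=L_\zeta(g)$ for $g\in A$, and the total
mass is $L_\zeta(1)=1$. \eop

\begin{theorem}[Dineen and Timoney]
\label{main}
Let $X$ be a complex Banach space for which there is a projection $P$ of norm
one from $X^{**}$ onto $X$. Then $B_X$ is C-connected.
\end{theorem}

\pf Fix distinct points $p,q\in B_X$. Let $K$ be the closed unit ball of
$X^{**}$ with the weak* topology, and let $A$ be the closed subalgebra of $C(K)$
generated by the constants and $X^*$. Elements of $A$ are holomorphic on $B_X$,
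being uniform limits of polynomials in continuous linear functionals. So the
functions in (\ref{fn}) belong to $H(B_X,\ID)$, and
$s\le\tanh C_{B_X}(p,q)<1$. Also $s>0$, because $X^*$ separates $p$ from $q$.

Apply Lemma~\ref{measure}, and let $\Phi(\zeta)\in X^{**}$ be the restriction of
$L_\zeta$ to $X^*$. The map $\Phi$ is holomorphic on $\ID$, since
\[
\Phi(\zeta)=\sum_{k\ge0}a_k\zeta^k,\qquad\mbox{where }
a_k(\ell)=\int \ell\,\bar F^k\,dm\ \ (\ell\in X^*)\ \mbox{ and }\ \|a_k\|\le1.
\]
By (i), $\Phi(0)=p$ and $\Phi(s)=q$. By (ii), $\|\Phi(\zeta)\|\le1$.

Hence $\phi=P\circ\Phi$ is a holomorphic map into the closed unit ball of $X$
with $\phi(0)=p$ and $\phi(s)=q$. For each $\ell\in X^*$ of norm one we have
$|\ell(\phi(0))|<1$, so $|\ell\circ\phi|<1$ on $\ID$ by the maximum principle.
Taking $\ell$ to norm $\phi(\zeta)$ shows that $\phi(\zeta)\in B_X$. By
(\ref{fn}) and Proposition~\ref{criterion}, $\phi$ is a complex geodesic. \eop

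\begin{remark}
The proof gives the geodesic by the formula
\[
\phi(\zeta)=P\left(\int_K\frac{z}{1-\zeta\overline{F(z)}}\,dm(z)\right),
\]
where the integral is taken in the weak* sense. No discs are approximated,
and neither boundary values nor finite dimensional sections are used. Since
$\rho(0,s)=C_{B_X}(p,q)$, the proof also shows that polynomials in linear
functionals suffice to compute the Carath\'{e}odory distance of $B_X$.
\end{remark}

\section{COMPACTNESS AND TAUTNESS}
\label{sec-taut}

When the norm closure $\bar\cD$ is compact in some weaker sense, the centres of
mass already lie in $X$ and no projection is needed. We use the standard fact
that a probability measure $\nu$ on a compact convex subset $K$ of a Hausdorff
locally convex space has a {\em barycentre}. This is the unique point $x\in K$
with $\ell(x)=\int\ell\,d\nu$ for all continuous linear functionals $\ell$
(see \cite[Theorem~3.27]{rudin}).

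\begin{theorem}
\label{compact}
Let $\cD$ be a bounded convex domain in a complex Banach space $X$. If
$\bar\cD$ is compact for some Hausdorff locally convex topology $\tau$ on $X$,
then $\cD$ is C-connected.
\end{theorem}

\pf Fix distinct $p,q\in\cD$. Take $K=(\bar\cD,\tau)$, and let $A$ be generated
by the constants and the $\tau$-continuous linear functionals $\ell$. These
functionals separate points. They are bounded on $\cD$, hence norm continuous.
As in the proof of Theorem~\ref{main}, $f_n\in H(\cD,\ID)$ and $0<s<1$, so
Lemma~\ref{measure} applies.

The measure $\bar F^k\,dm$ is a linear combination of four probability
measures, with coefficients of modulus at most one. Taking barycentres, we
obtain $a_k\in X$ with $\ell(a_k)=\int\ell\,\bar F^k\,dm$ for all $\ell$ and
$\|a_k\|\le4\sup_{x\in\cD}\|x\|$. Then $\phi(\zeta)=\sum_k a_k\zeta^k$ is
holomorphic on $\ID$ and $\ell(\phi(\zeta))=L_\zeta(\ell)$. Thus $\phi(0)=p$,
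$\phi(s)=q$, and $\phi(\zeta)$ is the barycentre of $m_\zeta$, which lies in
$\bar\cD$.

If $\phi(\zeta_0)\notin\cD$, choose $x^*\in X^*$ with
$\mathrm{Re}\,x^*<\mathrm{Re}\,x^*(\phi(\zeta_0))$ on $\cD$. The harmonic
function $\mathrm{Re}\,x^*\circ\phi$ attains its maximum at $\zeta_0$ and is
smaller at $0$, which is impossible. So $\phi\in H(\ID,\cD)$, and
Proposition~\ref{criterion} completes the proof. \eop

\begin{examples}
\begin{description}
\item{(a)} For $X=\IC^n$, Theorem~\ref{compact} is Lempert's theorem for
bounded convex domains.
\item{(b)} With the weak topology, it covers all bounded convex domains in
reflexive spaces. With the weak* topology, it covers the bounded convex
domains in dual spaces whose norm closures are weak*-compact. These cases
go back to \cite{DTV}.
\end{description}
\end{examples}

Following \cite{DT}, we call $\cD$ {\em taut} if $X$ has a Hausdorff locally
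convex topology $\tau$ with the following property. Each net in $H(\ID,\cD)$
without a compactly divergent subnet has a subnet which $\tau$-converges,
uniformly on compact sets, to a member of $H(\ID,\cD)$. Here $(h_\alpha)$ is
compactly divergent if the image of each compact subset of $\ID$ eventually
misses each norm-compact subset of $\cD$. We now recover the second existence
result of Dineen and Timoney, \cite[Proposition~6.5]{DT}.

\begin{corollary}
Every taut bounded convex domain in a complex Banach space is C-connected.
\end{corollary}

\pf By Theorem~\ref{compact}, it suffices to show that $\bar\cD$ is
$\tau$-compact. We may assume $0\in\cD$. Choose $\varepsilon>0$ so that
$u\bar\cD\subset\cD$ for $|u|<\varepsilon$, and put
\[
\Omega=\{t+(1-t)u : 0\le t<1,\ |u|<\varepsilon\}.
\]
This is a bounded convex domain in $\IC$ containing $[0,1)$, and
$w\bar\cD\subset\cD$ for $w\in\Omega$ by convexity. Let $\omega\colon\ID\to\Omega$
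be a Riemann map with $\omega(0)=0$.

Given a net $(x_\alpha)$ in $\bar\cD$, the maps
$\zeta\mapsto\omega(\zeta)x_\alpha$ belong to $H(\ID,\cD)$ and send $0$ to $0$.
No subnet is compactly divergent, so some subnet converges to a map
$h\in H(\ID,\cD)$. Along that subnet $x_\alpha$ has a $\tau$-limit $x$, and
$h(\zeta)=\omega(\zeta)x$. Therefore $tx\in\cD$ for $0\le t<1$, and
$x\in\bar\cD$. \eop

\end{document}
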